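# Prescribed atoms of matricial Gaussian quadrature rules: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zalar and Zobovič determined the possible ranks of the mass at a given point for the minimal solutions of a possibly singular truncated matrix Hamburger moment problem. They also determined when the solution with a given rank is unique. We give a short, self-contained proof of their full theorem. The rank of the mass is the nullity of a self-adjoint extension of multiplication by $x$, and the possible nullities can be found directly. The proof also shows that two of the four uniqueness conditions are redundant.

## 1. Introduction

### The theorem

Fix $n,p\ge 1$ and write $[k]=\{1,\dots,k\}$. Let $L$ be a linear map from $\mathbb R[x]_{\le 2n}$ to the real symmetric $p\times p$ matrices. A *representing measure* for $L$ is a Borel measure $\mu$ on $\mathbb R$, with real positive semidefinite $p\times p$ values, such that $L(q)=\int q\,d\mu$ for all $q\in\mathbb R[x]_{\le 2n}$. Put
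$$\operatorname{mult}_\mu\lambda=\operatorname{rank}\mu(\{\lambda\}).$$
A finitely atomic representing measure is *minimal* if $\sum_\lambda\operatorname{mult}_\mu\lambda$ is as small as possible.

Fix $t\in\mathbb R$, put $T_i=L((x-t)^i)$, and let
$$
\mathcal M_1=(T_{i+j})_{i,j=0}^{n},\qquad
\mathcal M_2=(T_{i+j})_{0\le i\le n-1,\ 0\le j\le n+1},\qquad
\Gamma_k=(T_{i+j+k})_{i,j=0}^{n-1}\quad(k=0,1,2).
$$
Let $\mathbf y_1,\mathbf y_2,\dots$ be the columns of $\mathcal M_1$, let $\mathbf u_1,\mathbf u_2,\dots$ be those of $\mathcal M_2$, and let $K$ consist of the last $p$ columns of $\mathcal M_2$. By the Hankel structure,
$$
(\mathbf u_{p+1}\ \cdots\ \mathbf u_{(n+2)p})=(\Gamma_1\ \ K)\ \text{ is $\mathcal M_1$ with its first $p$ rows deleted.}\tag{1}
$$
Define
$$
\begin{aligned}
A&=\{i\in[p]:\ \text{for some }k\in[n],\ \ \mathbf y_{kp+i}\in\operatorname{span}(\mathbf y_{p+1},\dots,\mathbf y_{kp+i-1})\\
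&\hspace{6.5em}\text{and }\ \mathbf y_{(k-1)p+i}\notin\operatorname{span}(\mathbf y_1,\dots,\mathbf y_{(k-1)p+i-1})\},\\
C&=\{i\in[p]:\ \mathbf y_{np+i}\notin\operatorname{span}(\mathbf y_1,\dots,\mathbf y_{np+i-1})\},\\
B&=\{i\in C:\ \mathbf u_{(n+1)p+i}\in\operatorname{span}(\mathbf u_{p+1},\dots,\mathbf u_{(n+1)p+i-1})\}.
\end{aligned}
$$

**Theorem 1.** *Suppose that $L$ has a representing measure, and let $m\ge0$ be an integer.*

*(a) There is a minimal representing measure $\mu$ with $\operatorname{mult}_\mu t=m$ if and only if $|A|\le m\le|A\cup B|$.*

*(b) There is exactly one such measure if and only if*
$$B=C,\qquad m=|A\cup B|,\qquad \ker\Gamma_1\subseteq\ker K^T.$$

*(c) The conditions $B=C$ and $\ker\Gamma_1\subseteq\ker K^T$ are equivalent.*

Parts (a) and (b) are [ZZ2, Theorem 1.1]. There the kernel inclusion is written as two conditions, one for the columns of $K$ indexed by $B$ and one for the other columns. Part (c) shows that both can be dropped.

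### Previous work

The scalar case with $\mathcal M_1$ positive definite is due to Blekherman, Kummer, Riener, Schweighofer and Vinzant [BKRSV]; another proof is in [NZ]. Zalar and Zobovič treated the positive definite matrix case in [ZZ1] and the general case in [ZZ2]. Their sequel [ZZ3] builds on [ZZ2], again using flat extensions and block column relations. It shows that the least multiplicities at finitely many points can be attained simultaneously.

The proof in [ZZ2] is the only proof of the full theorem that I know. It sorts and propagates the column relations of $\mathcal M_1$, constructs $T_{2n+1}$ block by block, assembles a matrix polynomial, and estimates the order of vanishing of its determinant. This takes nine claims in addition to the preliminary lemmas. It also relies on the solution of the truncated matrix Hamburger problem [BW], the matricial Richter–Tchakaloff theorem, results on supports and masses of matrix measures, and the linearization of matrix polynomials.

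### What is new

The contribution is a proof that needs none of these tools. Sections 2–4 use only elementary linear algebra, the spectral theorem for symmetric matrices, and one application of the Radon–Nikodym theorem. Singular and nonsingular data are treated alike, and one construction gives both existence and the uniqueness criterion. By-products are part (c), a form of the bounds in terms of four ranks (Corollary 6), and simultaneous attainment on $\mathbb R$ for countably many points (Corollary 7).

The ingredients are classical. The operator model of Section 3 goes back to M. G. Krein; see [AT], [Za, §3] and, for the strong moment problem, [Si]. Extending an operator by zero on vectors orthogonal to its range is the idea behind the Krein–von Neumann extension. Lemma 2 is the usual orthogonality of eigenvectors of a symmetric pencil, and it replaces the choice of a free block of maximal rank in [ZZ2]. No result from these sources is assumed below.

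## 2. Kernels of self-adjoint extensions

Let $H$ be a finite-dimensional real inner product space and $D\subseteq H$ a subspace. Let $X:D\to H$ be linear and *symmetric*, meaning that $\langle Xu,v\rangle=\langle u,Xv\rangle$ for $u,v\in D$. By an *extension* of $X$ we mean a self-adjoint operator $Y:H\to H$ with $Y|_D=X$.

Extensions exist. With respect to $H=D\oplus D^\perp$ we have $X=\binom{X_1}{X_2}$ with $X_1=X_1^*$, so we can take
$$
Y_s=\begin{pmatrix}X_1&X_2^*\\ X_2&sI\end{pmatrix},\qquad s\in\mathbb R.
$$

**Lemma 2.** *For all but finitely many $s$, we have $\ker Y_s=\ker X$.*

*Proof.* Let $Q$ be the orthogonal projection onto $D^\perp$. Since $D\cap\ker Y_s=\ker X$, for each exceptional $s$ there is $v_s\in\ker Y_s$ with $Qv_s\ne0$. If $s\neq s'$ are exceptional, then $Y_s-Y_{s'}=(s-s')Q$ gives
$$
(s-s')\langle Qv_s,Qv_{s'}\rangle=\langle Y_sv_s,v_{s'}\rangle-\langle v_s,Y_{s'}v_{s'}\rangle=0 .
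$$
The nonzero vectors $Qv_s$ are thus pairwise orthogonal, so there are at most $\dim D^\perp$ exceptional values. ∎

Put
$$
W=(\operatorname{ran}X)^\perp,\qquad a=\dim\ker X,\qquad b=\dim\big((W+D)/D\big),\qquad c=\dim (H/D).
$$

**Proposition 3.** *There is an extension $Y$ with $\dim\ker Y=m$ if and only if $a\le m\le a+b$. There is exactly one if and only if $b=c$ and $m=a+b$.*

*Proof.* Every extension $Y$ satisfies
$$\ker Y=(\operatorname{ran}Y)^\perp\subseteq W,\qquad D\cap\ker Y=\ker X.$$
So $\ker Y/\ker X$ embeds in $(W+D)/D$, and $a\le\dim\ker Y\le a+b$.

Conversely, let $a\le m\le a+b$. Since $W\cap D$ has codimension $b$ in $W$, there is a subspace $U\subseteq W$ of dimension $m-a$ with $U\cap D=0$. Define $X'$ on $D'=D+U$ by
$$X'(v+u)=Xv\qquad(v\in D,\ u\in U).$$
This operator is symmetric because $U\perp\operatorname{ran}X$. Its kernel $\ker X+U$ has dimension $m$. Lemma 2, applied to $X'$, gives an extension of $X$ with nullity $m$, and it gives infinitely many if $D'\ne H$.

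Uniqueness therefore forces $D'=H$, that is, $m-a=c$. As $m-a\le b\le c$, this means $b=c$ and $m=a+b$. Conversely, if these equalities hold, then $D+W=H$ and
$$\dim W=\dim H-(\dim D-a)=a+c=m.$$
Every extension of nullity $m$ then has kernel $W$. It equals $X$ on $D$ and $0$ on $W$, so it is unique. ∎

## 3. Minimal measures correspond to extensions

Translating the variable and all measures by $-t$, we assume from now on that $t=0$. Thus $T_i=L(x^i)$.

Let $P_k$ be the space of $\mathbb R^p$-valued polynomials of degree at most $k$. Identify $P_n$ with $\mathbb R^{(n+1)p}$ by taking the monomial $x^ke_i$ as basis vector number $kp+i$. Give $P_n$ the bilinear form with matrix $\mathcal M_1$, that is,
$$\langle x^iu,x^jv\rangle=u^TT_{i+j}v\qquad(u,v\in\mathbb R^p,\ \ 0\le i,j\le n).$$
For every representing measure $\mu$,
$$
\langle f,g\rangle=\int f(x)^T\,d\mu(x)\,g(x)\qquad(f,g\in P_n).\tag{2}
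$$
Take one such measure and write $d\mu=\Phi\,d\tau$, where $\tau=\operatorname{tr}\mu$ and the density $\Phi$ is positive semidefinite. By (2), $\mathcal M_1$ is positive semidefinite, and $N=\ker\mathcal M_1$ consists of those $f$ for which $f(x)^T\Phi(x)f(x)=0$ holds $\tau$-almost everywhere. Hence
$$
f\in N\cap P_{n-1}\ \Longrightarrow\ xf\in N.\tag{3}
$$

Let $H=P_n/N$ with the induced inner product, and write $\bar f$ for the class of $f$. Define
$$
D=(P_{n-1}+N)/N,\qquad X\bar f=\overline{xf}\quad(f\in P_{n-1}).
$$
The operator $X:D\to H$ is well defined by (3) and symmetric by (2). We use the notation of Section 2 for this $X$.

Let $V:\mathbb R^p\to H$ send $v$ to the class of the constant polynomial $v$. For an extension $Y$, let $E_\lambda$ be the orthogonal projection onto $\ker(Y-\lambda I)$, and put
$$\mu_Y=\sum_\lambda (V^*E_\lambda V)\,\delta_\lambda .$$

**Proposition 4.** *The map $Y\mapsto\mu_Y$ is a bijection from the extensions of $X$ onto the minimal representing measures for $L$. For all $\lambda\in\mathbb R$,*
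$$\operatorname{mult}_{\mu_Y}\lambda=\dim\ker(Y-\lambda I).$$

*Proof.* Since $Y$ extends $X$, we have $\overline{x^kv}=Y^kVv$ for $0\le k\le n$. This has three consequences.

- For $0\le i,j\le n$ we get $T_{i+j}=V^*Y^{i+j}V=\int x^{i+j}d\mu_Y$. So $\mu_Y$ represents $L$.
- Likewise $\langle\overline{x^iu},Y\overline{x^jv}\rangle=u^T\big(\int x^{i+j+1}d\mu_Y\big)v$. So $\mu_Y$ determines $Y$.
- For $f\in P_n$ we get $E_\lambda\bar f=E_\lambda Vf(\lambda)$, so $E_\lambda V$ has the same range as $E_\lambda$. Hence $\mu_Y(\{\lambda\})=(E_\lambda V)^*(E_\lambda V)$ has rank $\dim\ker(Y-\lambda I)$. These ranks add up to $\dim H$.

Now let $\mu$ be any finitely atomic representing measure. For each atom $\lambda$, write $\mu(\{\lambda\})=R_\lambda^TR_\lambda$, where $R_\lambda$ has $m_\lambda=\operatorname{mult}_\mu\lambda$ rows. By (2),
$$
J:H\to\bigoplus_\lambda\mathbb R^{m_\lambda},\qquad J\bar f=\big(R_\lambda f(\lambda)\big)_\lambda,
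$$
is a well-defined isometry. Thus $\sum_\lambda m_\lambda\ge\dim H$. The measures $\mu_Y$ attain this bound, so they are minimal, and the minimum is $\dim H=\operatorname{rank}\mathcal M_1$.

If $\mu$ is minimal, then $J$ is therefore onto. Identify $H$ with $\bigoplus_\lambda\mathbb R^{m_\lambda}$ through $J$, and let $Y$ act as multiplication by $\lambda$ on the summand indexed by $\lambda$. Then $Y$ is self-adjoint and extends $X$. Also $E_\lambda V=R_\lambda$, so $\mu_Y=\mu$. ∎

## 4. Counting columns

Propositions 3 and 4 solve the problem in terms of $a,b,c$. It remains to express these numbers through $A,B,C$.

**Lemma 5.** *We have $|A|=a$, $|B|=b$, $|C|=c$ and $A\cap C=\emptyset$.*

*Proof.* Order the monomials $x^ke_i$ by $kp+i$. For a subspace $S\subseteq P_n$, let $\operatorname{Lm}S$ be the set of leading (largest) monomials of its nonzero elements. An echelon basis shows that $|\operatorname{Lm}S|=\dim S$. The monomials of degree less than $n$ in $\operatorname{Lm}S$ form $\operatorname{Lm}(S\cap P_{n-1})$. If $S$ is the kernel of a matrix, then $\operatorname{Lm}S$ indexes exactly the columns that lie in the span of the preceding columns.

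Put
$$
\begin{aligned}
N_0&=N\cap P_{n-1},\\
N_1&=\{f\in P_{n-1}:xf\in N\}=\ker(\mathbf y_{p+1}\ \cdots\ \mathbf y_{(n+1)p}),\\
\widetilde W&=\{f\in P_n:\langle xg,f\rangle=0\text{ for all }g\in P_{n-1}\}=\ker(\mathbf u_{p+1}\ \cdots\ \mathbf u_{(n+2)p}),
\end{aligned}
$$
where the last equality comes from (1). Then $N_0\subseteq N_1$ by (3), $\ker X\cong N_1/N_0$, and $W=\widetilde W/N$. The definitions of the three sets now read
$$
\begin{aligned}
A&=\{i:\ x^ke_i\in\operatorname{Lm}N_1\setminus\operatorname{Lm}N_0\text{ for some }0\le k<n\},\\
B&=\{i:\ x^ne_i\in\operatorname{Lm}\widetilde W\setminus\operatorname{Lm}N\},\\
C&=\{i:\ x^ne_i\in\operatorname{Lm}P_n\setminus\operatorname{Lm}N\}.
\end{aligned}
$$

If $x^ke_i\in\operatorname{Lm}N_1$, then the definition of $N_1$ and (3) give $x^le_i\in\operatorname{Lm}N$ for all $k<l\le n$. So each $i\in A$ arises from exactly one $k$ and does not lie in $C$. Hence $A\cap C=\emptyset$ and $|A|=\dim N_1-\dim N_0=a$.

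The number of monomials of degree $n$ in $\operatorname{Lm}S$ is
$$\dim S-\dim(S\cap P_{n-1})=\dim(S+P_{n-1})-np.$$
For $S\supseteq N$, the number of monomials of degree $n$ in $\operatorname{Lm}S\setminus\operatorname{Lm}N$ is therefore
$$
\dim(S+P_{n-1})-\dim(N+P_{n-1})=\dim\big((S/N+D)/D\big).
$$
Taking $S=\widetilde W$ gives $|B|=b$, and taking $S=P_n$ gives $|C|=c$. ∎

**Proof of Theorem 1.** We begin with (c). If $i\notin C$, then by (1) the $i$-th column of $K$ lies in the span of the preceding columns of $(\Gamma_1\ K)$. If $i\in C$, this happens exactly when $i\in B$. So $B=C$ if and only if it happens for every $i$, that is, if and only if $\operatorname{ran}K\subseteq\operatorname{ran}\Gamma_1$. Since $\Gamma_1$ is symmetric, taking orthogonal complements gives (c).

By Proposition 4, the minimal measures with multiplicity $m$ at $t=0$ correspond bijectively to the extensions of nullity $m$. Since $B\subseteq C$, Lemma 5 gives
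$$|A|=a,\qquad |A\cup B|=a+b,\qquad B=C\iff b=c.$$
Now (a) and (b) follow from Proposition 3 and (c). ∎

## 5. Two by-products

**Corollary 6.** *Let $r=\operatorname{rank}\mathcal M_1$ and $r_k=\operatorname{rank}\Gamma_k$. Under the hypothesis of Theorem 1, the multiplicities at $t$ of minimal representing measures are exactly the integers $m$ with*
$$r_0-r_2\le m\le r+r_1-2r_2 .$$

*Proof.* The matrices $\mathcal M_1$, $\Gamma_0$ and $\Gamma_2$ are Gram matrices of spanning families of $H$, $D$ and $\operatorname{ran}X$. So $a=r_0-r_2$ and $\dim W=r-r_2$. The matrix $\Gamma_1$ represents the form $\langle u,Xv\rangle$ on a spanning family of $D$, and the radical of this form is $W\cap D$. Thus $\dim(W\cap D)=r_0-r_1$ and $b=(r-r_2)-(r_0-r_1)$. Apply Propositions 3 and 4. ∎

Since $\ker\Gamma_0=N_0\subseteq N_1=\ker\Gamma_2$, the value $m=0$ occurs if and only if $\ker\Gamma_0=\ker\Gamma_2$. This recovers [ZZ2, Theorem 1.3]. In the example of [ZZ2, §7] one has $(r,r_0,r_1,r_2)=(9,7,6,6)$, which gives the range $1\le m\le3$ found there.

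**Corollary 7.** *Suppose that $L$ has a representing measure, and let $\Lambda\subset\mathbb R$ be countable. Then a single minimal representing measure attains the lower bound of Theorem 1(a) at every point of $\Lambda$.*

*Proof.* For each $\lambda$, the operators $Y_s-\lambda I$ form the family of Lemma 2 for $X-\lambda I|_D$, with parameter $s-\lambda$. So, for all $s$ outside a countable set,
$$\ker(Y_s-\lambda I)=\ker(X-\lambda I|_D)\qquad\text{for every }\lambda\in\Lambda.$$
The right side is contained in $\ker(Y-\lambda I)$ for every extension $Y$. By Proposition 4, $\mu_{Y_s}$ has the least multiplicity among minimal measures at each $\lambda\in\Lambda$. ∎

For finite $\Lambda$, this is the real-line case of the simultaneous attainment result of [ZZ3].
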